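\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\e}{\mathbf e}
\newcommand{\un}{\mathsf u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\meas}{meas}

\title[Density of central values]{The central values of automorphic $L$-functions\\ are dense in the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the values $L(1/2,\pi)$ are dense in $\C$ as $\pi$ runs over the cuspidal automorphic representations of the groups $\GL_n$ over $\Q$ with central character of finite order. More precisely, fix $z\neq0$ and a large $n$. In a family of cusp forms on $\GL_n$ whose level varies over primes $q$, the harmonic proportion with $L(1/2,\pi)=z(1+O(n^{-1/16}))$ is $\gg(\log\log q)^{-1/2}$. This is the order predicted by the Gaussian law for $\log L(1/2,\pi)$. No unproved hypothesis is used.
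\end{abstract}

\maketitle

\section{Introduction}

For fixed $\sigma\in(1/2,1)$, Bohr and Jessen showed that $\log\zeta(\sigma+it)$ has a limiting distribution whose support is the whole plane (see~\cite[Chapter 11]{Ti}). Closer to the critical line the laws become Gaussian. Selberg~\cite{Se} proved this for $\log\zeta$, and Lester~\cite{Le} proved it for $\zeta'/\zeta$ when $\sigma\to1/2$ and $(2\sigma-1)\log T\to\infty$. Both arguments replace the function by a short sum over primes. As Lester points out, the replacement fails once $(2\sigma-1)\log T$ is bounded, because the individual zeros then matter. For $\log\zeta(1/2+it)$ the nearby zeros leave a remainder of typical size one. This is harmless on the scale $\sqrt{\log\log T}$ of Selberg's theorem, but it hides the distribution in any small disk.

It is therefore still not known whether the values $\zeta(1/2+it)$ are dense in $\C$, a question raised by Ramachandra in 1979 (see~\cite[\S11.13]{Ti}). Kowalski and Nikeghbali~\cite{KN} deduced an affirmative answer from a version of the Keating--Snaith conjecture~\cite{KS} with complex exponents. They also considered the discrete form of the question, for central values in a family. Using Deligne's equidistribution theorem, they proved that the central values of Dirichlet $L$-functions over $\mathbb F_p[X]$, with $p$ varying, are dense in $\C$.

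Over number fields, the distribution theorems for central values concern the normalized logarithm. They include the one-sided and conditional results of Hough~\cite{Ho} and of Radziwi\l\l\ and Soundararajan~\cite{RS}, and the weighted limit theorems of Bui, Evans, Lester and Pratt~\cite{BELP}. None of them places a central value in a prescribed small disk, and we know of no earlier result that does so, even on the generalized Riemann hypothesis.

In this paper we prove the density of central values over $\Q$, with a lower bound of the predicted order for the frequency of each small disk. The degree of the $L$-functions plays the part that the size of the finite field plays in~\cite{KN}.

Throughout, $q$ is a large prime, $\cL=\log q$, $V=\log\log q$, and $u_m=(\log m)/\cL$. An error $O(q^{-A})$ holds for every fixed $A$. Implied constants may depend on $n$ and on the test functions, unless they are called absolute. Every contour integral carries a factor $1/(2\pi i)$ for each variable. We write
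\[
\widehat\phi(w)=\int\phi(u)e^{w\cdot u}\,du,\qquad \Delta(w)=\prod_{i<j}(w_i-w_j).
\]
A \emph{cutoff} is a fixed $\phi\in C_c^\infty(\R)$ with $\widehat\phi(w)\ll\exp(-|w|^{2/3})$ in vertical strips. Bump functions of a suitable Gevrey class have this property.

\section{Main Results and a Summary of the Method}

Let $L(s,\pi)$ be the finite part of the standard $L$-function of $\pi$, normalized so that its central point is $1/2$. Our first result is

\begin{theorem}\label{dense}
Let $\pi$ run over the cuspidal automorphic representations of $\GL_n(\A_\Q)$, $n\geq1$, whose central character has finite order. Then the values $L(1/2,\pi)$ are dense in $\C$.
\end{theorem}

The condition on the central character excludes the twists by $|\det|^{it}$, so this is a statement about a countable set.

For the quantitative version we define a family. Let $G=\GL_n$, let $N$ be the upper unipotent subgroup with its standard generic character $\psi$, and let $Z_+$ be the group of positive real scalars. Put $\e=(0,\dots,0,1)$ and $S=\{\infty,2\}$. Let $W_2$ be the restriction to $|\det g|_2=1$ of a Whittaker function of a unitary supercuspidal representation of $G(\Q_2)$. It has compact support modulo $N$. Let $W_\infty\in C_c^\infty(Z_+N(\R)\backslash G(\R),\psi)$ be any function for which $W_S=W_\infty W_2$ has $L^2$ norm one and $W_S(-g)=-W_S(g)$. For odd $p$, let $W_p$ be the right $G(\Z_p)$-invariant $\psi$-Whittaker function supported on $N(\Q_p)G(\Z_p)$ with $W_p(1)=1$. Finally, let $\iota(g)=(q^n-1)^{1/2}$ if $\e g_q\in\e+q\Z_q^n$, and $\iota(g)=0$ otherwise. Set
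\begin{equation}\label{poincare}
\cP(g)=\sum_{\gamma\in N(\Q)\backslash G(\Q)}\iota(\gamma g)\prod_vW_v(\gamma g_v).
\end{equation}
Measures are chosen so that unfolding introduces no constants and $\|W_p\|=1$ for odd $p$.

The choice of $W_2$ makes $\cP$ cuspidal. Let $\omega(\pi)$ be the squared norm of its projection to $\overline\pi$. These are the harmonic weights of the Kuznetsov formula. We shall see that their sum is $1$ for large $q$, and we write $\mathbb P_q$ and $\E_q$ for the resulting probability and mean. If $\omega(\pi)\neq0$, then $\pi$ has central character of finite order and is unramified at the primes other than $2$ and $q$, and $\pi_2$ is an unramified twist of a fixed supercuspidal representation. The function $\iota$ bounds the conductor of $\pi_q$ by $q$. Since $W_S$ is odd, the central character is ramified at $q$, so this conductor is exactly $q$.

\begin{theorem}\label{main}
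There are absolute constants $n_0$ and $C$ with the following property. Fix $n\geq n_0$ and $W_S$. Then for all sufficiently large primes $q$, uniformly for $z\in\C^\times$ with $|\log|z||\leq\sqrt{\log\log q}$, we have
\[
\mathbb P_q\bigg(\Big|\frac{L(1/2,\pi)}{z}-1\Big|\leq Cn^{-1/16}\bigg)\gg\frac1{\sqrt{\log\log q}}.
\]
\end{theorem}

Theorem~\ref{dense} follows on letting $n$ grow. One expects $\log|L(1/2,\pi)|$ to behave like a Gaussian of variance $\frac12\log\log q$, and the argument to be uniform and independent of it. So the lower bound has the expected order in $q$. We do not prove a matching upper bound, nor density in any one degree, and Ramachandra's question for $\zeta$ remains open. We have not tried to optimize the exponent $1/16$.

The idea is to restore the Euler product at the central point by pushing the zeros away from it. For the characteristic polynomial of a random unitary matrix, weighting by the $2k$th power of its modulus at a point clears a gap of about $k$ mean spacings there. Inside the gap the factor over zeros in the hybrid formula of Gonek, Hughes and Keating~\cite{GHK} is close to $1$. A second weight then steers the short Euler product to $z$. This is a form of Soundararajan's resonance method~\cite{So}. It requires twisted moments of arbitrarily high order, which is why the degree must be large.

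We obtain these moments in Sections~\ref{sec:orth} and~\ref{sec:mom}. Hecke eigenvalues of level $q$ are orthogonal up to length about $q$ (compare Blomer~\cite{Bl}). We show that an \emph{antisymmetrized} product of many sums, each of length $q^{3/5}$, still obeys orthogonality. The reason is that such a product comes from an Eisenstein series on a smaller group. The functional equation then determines the twisted moments, through the symmetry that underlies the recipe of~\cite{CFKRS}. The same argument applies to $U(M)$, where it is close to that of Bump and Gamburd~\cite{BG}. Hence all positivity arguments can be made for matrices, which we do in Section~\ref{sec:rmt}, and we never need to locate a zero of $L(s,\pi)$. Rankin--Selberg periods and an auxiliary supercuspidal place were used earlier to average products of $L$-functions on $\GL_n$, by Tsuzuki and by Jana and Nunes; see~\cite[\S1]{JN}.

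\section{Orthogonality Beyond the Conductor}\label{sec:orth}

Let $\cR$ be the tensor product, over odd primes $p$, of the rings of symmetric polynomials in the eigenvalues of an $n\times n$ matrix $x_p$. It has the basis of Schur functions $s_\lambda=\prod_ps_{\lambda(p)}(x_p)$. The \emph{length} of $f=\sum f_\lambda s_\lambda$ is the largest value of $\prod_pp^{|\lambda(p)|}$ with $f_\lambda\neq0$. All elements of $\cR$ that we consider have coefficients bounded by a fixed power of $q$.

We define $f(\pi)$ by taking $x_p$ to be the Satake matrix of $\pi_p$. At $q$ we use the inverse roots of the Euler factor, padded with zeros. We write $\E_0$ for the mean when the $x_p$ are instead independent and Haar distributed in $U(n)$. The $s_\lambda$ are orthonormal for $\E_0$. In both settings put
\[
\Lambda(w)=\prod_{p\neq2}\det(1-p^{-1/2-w/\cL}x_p)^{-1}.
\]
In the family this continues to the entire function $L(1/2+w/\cL,\pi)$. Under $\E_0$ it has finite moments when $\Re w>0$. The integral in the next lemma, taken term by term, is a finite sum.

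\begin{lemma}\label{orth}
Let $0\leq a<n$. Let $\phi$ be smooth and supported in $[-1,3/5]^a$, with each derivative $O(q)$. Let $f_0\in\cR$ have length at most $q^{1/5}$, and put
\[
f=f_0\int\widehat\phi(w)\Delta(w)\Lambda(w_1)\cdots\Lambda(w_a)\,dw.
\]
If $f$ and $f'\in\cR$ have length at most $q^{n/20}$, then
\[
\E_q[f\overline{f'}]=\E_0[f\overline{f'}]+O(q^{-A}).
\]
\end{lemma}

\subsection{Sections of the Principal Series}
Let $P_a\subset\GL_a$ be the group of matrices with last row $(0,\dots,0,1)$, and let $N_a$ be its upper unipotent subgroup. We need, with parameters, the known fact that a Kirillov model contains all compactly supported functions (see~\cite{BZ} and~\cite{Ja}).

\begin{lemma}\label{kirillov}
Work over $\R$ or $\Q_2$, and let $\nu(b)=\prod|b_{ii}|^{\nu_i}$ for lower triangular $b\in\GL_a$. There is a $P_a$-equivariant linear map $W\mapsto\Phi_W$ from $C_c^\infty(N_a\backslash P_a,\psi)$ to the smooth functions on $\GL_a$ with $\Phi(bg)=\nu(b)\Phi(g)$, such that
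\[
\int_{N_a}\Phi_W(\un g)\overline{\psi(\un)}\,d\un=W(g)\qquad(g\in P_a)
\]
for $\nu$ in the range of convergence of the Jacquet integral. The function $\Phi_W$ is entire in $\nu$. On the maximal compact subgroup, it and its derivatives grow at most polynomially for $\nu$ in vertical strips, uniformly for $W$ in bounded sets.
\end{lemma}

\begin{proof}
We use induction, the case $a=1$ being trivial. Given a nonzero row vector $y$ of length $a-1$, choose $s\in\GL_{a-1}$ with last row $y$. Put
\[
W^s(g)=|\det gs|^{-1}W(\diag(gs,1))\quad(g\in P_{a-1}),\qquad \Psi^y(h)=\Phi_{W^s}(hs^{-1}).
\]
By equivariance $\Psi^y$ does not depend on the choice of $s$. It is smooth in $y$ and compactly supported in $y\neq0$.

Let $\un(x)$ be the unipotent matrix that differs from the identity by the vector $x$ in its last column. A matrix whose upper left $(a-1)$-minor $d$ is nonzero is uniquely $b\diag(h,1)\un(x)$, where $b$ differs from the identity only in its last row. Define
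\[
\Phi_W\big(b\diag(h,1)\un(x)\big)=\nu(b)\int\Psi^y(h)\psi(yx)\,dy,
\]
and put $\Phi_W=0$ where $d=0$. The integral is a Schwartz function of $x$. On the maximal compact subgroup we have $|d|^{-1}\asymp1+\|x\|$, and the coordinates $b,h^{\pm1},x$ are polynomials in the entries and $1/d$. Hence $\Phi_W$ is smooth across $d=0$ and has the stated growth. Equivariance under $\un(x)$ is immediate, and under $\GL_{a-1}$ it follows by a change of variable in $y$.

Now take $g=\diag(h,1)$ in the Jacquet integral and integrate first over the last column. By Fourier inversion the result is $|\det h|$ times the Jacquet integral of $\Psi^y$ at $h$, where $y$ is the last row of $h$. With the choice $s=h$ this is $|\det h|W^h(1)=W(g)$.
\end{proof}

\subsection{The Proof of Lemma~\ref{orth}}
Let $\mathfrak d_n$ be the modular character of the upper Borel subgroup. For $f\in\cR$, let $W_f$ be the unramified $\psi$-Whittaker function on $G(\A^S)$ whose value at $t_\lambda=(p^{\lambda(p)})_p$ is $\mathfrak d_n(t_\lambda)^{1/2}f_\lambda$, and which vanishes on the other double cosets. Define $\cP_f$ as in~\eqref{poincare}, with $W_SW_f$ in place of $\prod W_v$.

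The normalized spherical Whittaker function of $\pi_p$ takes the value $\mathfrak d_n^{1/2}s_\lambda(x_p)$ at $p^\lambda$~\cite{CS}. The same holds for the newvector at $q$ when $\lambda_n=0$~\cite{Mi}. Unfolding therefore gives $\langle\cP_f,\varphi\rangle=f(\pi)\langle\cP,\varphi\rangle$ for $\varphi\in\overline\pi$, and so $\E_q[f\overline{f'}]=\langle\cP_f,\cP_{f'}\rangle$. Put
\[
F_f(g)=\sum_{\gamma\in N(\Q)\backslash P_n(\Q)}W_SW_f(\gamma g).
\]
Then
\begin{equation}\label{unfold}
\langle\cP_f,\cP_{f'}\rangle=\int_{Z_+P_n(\Q)\backslash G(\A)}\iota F_f(g)\sum_{\gamma\in P_n(\Q)\backslash G(\Q)}\overline{\iota F_{f'}(\gamma g)}\,dg.
\end{equation}
By the Rankin--Selberg unfolding (see~\cite{Co}), the identity coset contributes $\sum f_\lambda\overline{f'_\lambda}=\E_0[f\overline{f'}]$. Here we use that $\lambda_n(q)=0$, by the bound on the lengths, and that $\iota^2$ has mean one on $G(\Z_q)$.

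Modulo $Z_+N(\Q)$, our Whittaker functions are supported on elements of height $q^{O(1)}$. So the integral in~\eqref{unfold} is over a set of volume $q^{O(1)}$, and there the sums defining the integrand have $q^{O(1)}$ nonzero terms.

Write $\|x\|=\prod_v\|x_v\|_v$ for the adelic height, and put
\[
\mu(g)=\min_{x\in\Q^n\setminus0}\|xg\|,\qquad\rho(g)=\mu(g)/\|\e g_\infty\|.
\]
The function $\rho$ is left invariant under $Z_+P_n(\Q)$. So is $|\det g|/\|\e g_\infty\|^n$, which is $\ll1$ and $\gg q^{-n/20}$ on the supports of $F_f$ and $F_{f'}$. Suppose that a coset with $v=\e\gamma\neq\e$ contributes to~\eqref{unfold}. Then $\|vg_\infty\|\ll q^{1/20}\|\e g_\infty\|$. At the finite places, $(v-\e)g$ has bounded denominator and is divisible by $q$. Hence $\rho(g)\ll q^{-19/20}$, and it suffices to show that $F_f(g)\ll q^{-A}$ for such $g$.

Multiplication by $f_0$ acts on $W_f$, and so on $F_f$, as a Hecke operator. It is a sum of right translations by elements $h\in G(\A^S)$ with $h^{-1}$ integral and $|\det h|\leq q^{1/5}$, with coefficients of total size $q^{O(1)}$. For these $h$ we have $\rho(gh)\leq q^{1/5}\rho(g)$. We are thus reduced to proving that
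\begin{equation}\label{claim}
F_f(g)\ll q^{-A}\qquad\text{if }f_0=1\text{ and }\rho(g)\ll q^{-3/4}.
\end{equation}
If $a=0$, then $\rho\gg1$ on the support of $F_f$, and there is nothing to prove. This also shows that $\|\cP\|=1$ for large $q$.

Let $a\geq1$, and embed $\GL_a$ in the upper left corner of $G$. By Cauchy's identity,
\begin{equation}\label{cauchy}
f_\lambda=\int\widehat\phi(w)\Delta(w)\prod_ps_{\lambda(p)}\big(p^{-1/2-w_1/\cL},\dots,p^{-1/2-w_a/\cL}\big)\,dw.
\end{equation}
In particular $f_\lambda=0$ unless $t_\lambda\in\GL_a$. Group the terms of $F_f$ into cosets of $P_a(\Q)N(\Q)$. It is then enough to prove~\eqref{claim} for
\[
F^\flat(g)=\sum_{\gamma\in N_a(\Q)\backslash P_a(\Q)}W_SW_f(\gamma g),
\]
and we may assume that the term $\gamma=1$ is nonzero. Up to $Z_+$ and $\prod_{p\neq2}G(\Z_p)$ we then have $g=\un'hg_S$. Here $\un'$ lies in the unipotent radical of type $(a,1,\dots,1)$, $h\in N_a(\A)t_\lambda$, and $g_S$ lies in a fixed compact subset of $G(\Q_S)$. The element $\un'$ only multiplies $F^\flat$ by $\psi(\un')$. A rational vector $x$ whose first $a$ coordinates vanish has $\|x\un'h\|\geq1$, and any other has $\|x\un'h\|\geq\mu(h)$, where $\mu(h)$ is formed in dimension $a$. It follows that
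\begin{equation}\label{shortvector}
\mu(h)\ll q^{-3/4}.
\end{equation}

Put $\widetilde W(h')=|\det h'|^{-(n-a+1)/2}W_S(h'g_S)$ for $h'\in P_a(\Q_S)$. Consider the representation of $\GL_a(\A)$ unitarily induced from the character $\prod|t_i|^{w_i/\cL}$ of the upper Borel subgroup $B_a$. Let $\Phi_w$ be the section which is spherical outside $S$ and whose Jacquet integral at $S$ restricts to $\widetilde W$. Lemma~\ref{kirillov} supplies it, after translation by the long Weyl element. For $\Re w_i=2(a-i)\cL$ the Eisenstein series
\[
E(h,w)=\sum_{\gamma\in B_a(\Q)\backslash\GL_a(\Q)}\Phi_w(\gamma h)
\]
converges absolutely.

At the place $2$, the module $C_c^\infty(N_a\backslash P_a,\psi)$ is the restriction to $P_a$ of a supercuspidal representation~\cite{BZ}, so its Jacquet modules along proper standard parabolic subgroups vanish. Hence the corresponding constant terms of $E$ vanish at all points whose $2$-component lies in $P_a(\Q_2)$. As $h$ is such a point, $E(h,w)$ has the same Whittaker expansion over $N_a(\Q)\backslash P_a(\Q)$ as a cusp form. Outside $S$, the Casselman--Shalika formula~\cite{CS} gives its Whittaker function at $t_\lambda$ as
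\[
\mathfrak d_a(t_\lambda)^{1/2}\prod_ps_{\lambda(p)}(p^{-w/\cL})\prod_{i<j}\zeta^S\big(1+(w_i-w_j)/\cL\big)^{-1}.
\]
Now $\mathfrak d_n=\mathfrak d_a|\det|^{n-a}$ on $\GL_a$, and the last row of $\gamma h$ is integral outside $S$ for $\gamma\in P_a(\Q)$. Comparing with~\eqref{cauchy}, we obtain
\[
F^\flat(hg_S)=|\det h|^{(n-a+1)/2}\int\widehat\phi(w)\,\Delta(w)\prod_{i<j}\zeta^S\Big(1+\frac{w_i-w_j}{\cL}\Big)E(h,w)\,dw.
\]

The factor $\Delta(w)$ cancels all the poles of the zeta-functions. Insert the series for $E$ and consider one term $\gamma$. If $t_1,\dots,t_a$ are the diagonal Iwasawa coordinates of $\gamma h$, then $\min_i|t_i|\leq\mu(h)$. Choose $i$ attaining the minimum and move $w_i$ to the right by $B\cL$. Lemma~\ref{kirillov} and the rapid decay of $\widehat\phi$ justify the shift. By~\eqref{shortvector} it gains a factor
\[
O_B\big((q^{3/5}|t_i|)^B\big)=O_B(q^{-3B/20}).
\]
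What remains, summed over $\gamma$, is at most $q^{O(1)}$ times a convergent spherical Eisenstein series at $h$. This is $q^{O(1)}$, with an exponent independent of $B$. Taking $B$ large proves~\eqref{claim}. \qed

\section{Twisted Moments}\label{sec:mom}

Call $Y$ \emph{short} if it is a linear combination of products $s_\lambda\overline{s_{\lambda'}}$ with both factors of length at most $q^{1/10}$, with coefficients $\ll q^{O(1)}$.

We also use a parallel setting for matrices. Here $\E_M$ is the Haar mean over $U\in U(M)$, and $\Lambda(w)=\det(1-e^{-w/M}U)$. The ring $\cR$ is replaced by the ring of polynomials in the traces $\tr U^j$, and length $q^\beta$ is replaced by degree $\beta M$. Under $\E_0$ the traces are independent complex Gaussians of variance $j$, and $\Lambda(w)=\exp(-\sum_je^{-wj/M}\tr U^j/j)$. Thus $\E_0$ gives the Hall inner product, for which the Schur functions are orthonormal~\cite{Ma}.

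The next lemma expresses twisted moments in the two settings by the same formula.

\begin{lemma}\label{moments}
Let $1\leq a,b\leq n/100$, let $Y$ and $Y'$ be short, and let $\cN\geq1/q$. For $\Re w_i=\Re w'_j=1$ put
\[
Y_w=Y\prod_{i\leq a}\Lambda(w_i),\qquad Y'_{w'}=Y'\prod_{j\leq b}\Lambda(w'_j),\qquad\cZ(w,w')=\E_0[Y_w\overline{Y'_{w'}}].
\]
Suppose that $\E_0|Y_w|^2+\E_0|Y'_{w'}|^2\ll\cN(2+|w|+|w'|)^{O(1)}$. Then
\[
\E_q\big[\Lambda(0)^aY\,\overline{\Lambda(0)^bY'}\big]=\iint K_{a,b}(w,w')\cZ(w,w')\,dw\,dw'+o(\cN),
\]
where $K_{a,b}$ is a rapidly decreasing kernel depending only on $a$ and $b$. In particular the left side is $O(\cN)$. The same statement, with the same kernel, holds for $\E_M$ as $M\to\infty$.
\end{lemma}

\begin{proof}
We first record some standard bounds. Applying the centre of the enveloping algebra to $W_\infty$ shows that every moment of the archimedean conductor $C(\pi_\infty)$ under $\E_q$ is bounded. Also $Y\ll q^{O(1)}$, and $L(s,\pi)$ is polynomially bounded in its analytic conductor. Fix a small $\vartheta>0$. In the means below, the $\pi$ with $C(\pi_\infty)>q^\vartheta$ may therefore be removed or restored at a cost $O(q^{-A})$.

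Let $\tau$ be real with $|\tau|\leq\cL^3$. The factor $L(s,\pi_\infty)$ has no pole in $\Re s>1/2-1/(n^2+1)$~\cite{MS}. For the remaining $\pi$, the functional equation and Stirling's formula thus give
\begin{equation}\label{fe}
\Lambda(w)=\varepsilon e^{-w}\overline{\Lambda(-\overline w)}\big(1+O(\vartheta(1+|w-i\tau|)^3)\big)\qquad(|\Re w|\leq1).
\end{equation}
Here $\varepsilon=\varepsilon(\pi,\tau)$ is the number of modulus one for which there is no error at $w=i\tau$. The implied constants in this proof are independent of $\vartheta$ once $q$ is large in terms of $\vartheta$. Put $r=a+b$ and
\[
\mathcal G(x)=\E_q\Big[\overline\varepsilon^{\,b}\,Y\overline{Y'}\prod_{i\leq r}\Lambda(x_i)\Big],\qquad
\cS=\sup_{t\in\R}e^{-\sqrt{|t|}}\,\E_q|\Lambda(1+it)^aY|^2.
\]
Define $\cS'$ in the same way from $b$ and $Y'$. Both suprema are finite.

Choose cutoffs $\phi_-$ and $\phi_+$, supported in $[-1,3/5]$ and $[2/5,2]$, whose sum is $1$ on $[-1/2,3/2]$. If $|x-i\tau|\leq3$ and $j\geq0$ is fixed, then
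\[
x^j\Lambda(x)=\int(\widehat\phi_-+\widehat\phi_+)(w-x)\,w^j\Lambda(w)\,dw+O(q^{-A}).
\]
Indeed, the part of $1-\phi_--\phi_+$ in $u\leq-1/2$ contributes nothing, as one sees by moving the contour to the right. The part in $u\geq3/2$ contributes $O(q^{-A})$, by moving it to the left, since the analytic conductor is $\ll q^{1+2\vartheta}$. Apply this in each of the $r$ variables. It writes $\Delta(x)\mathcal G(x)$ as a sum of $2^r$ integrals, indexed by signs $\sigma\in\{\pm\}^r$.

For each $\sigma$ we partition the indices into sets $I$ and $J$ of sizes $a$ and $b$. If there are at least $a$ minus signs, we choose $I$ among them. Otherwise there are more than $b$ plus signs, and we choose $J$ among those. Take $\Re w_i=1$ for $i\in I$ and $\Re w_j=-1$ for $j\in J$, and apply~\eqref{fe} to the variables in $J$. This cancels $\overline\varepsilon^{\,b}$.

Write $\Delta(w)$ as $\Delta(w_I)\Delta(w_J)$ times a sum of monomials. The main term then becomes a sum of means $\E_q[f\overline{f'}]$, where $f$ comes from the variables in $I$, $f'$ comes from those in $J$, and both have length at most $q^{n/20}$. The factor $Y\overline{Y'}$ adds length at most $q^{1/5}$ to each. For $j\in J$ the support of the cutoff is reflected by $u\mapsto1-u$, which takes $[2/5,2]$ to $[-1,3/5]$. By our choice of $I$ and $J$, one of $f$ and $f'$ therefore has the form required in Lemma~\ref{orth}, and we may replace $\E_q$ by $\E_0$.

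To estimate the error from~\eqref{fe}, we use H\"older's inequality, the definitions of $\cS$ and $\cS'$, and the decay of $\widehat\phi_\pm$. For $|x_i-i\tau|\leq3$ we find that
\begin{multline}\label{key}
\Delta(x)\mathcal G(x)=\sum_\sigma\int\Delta(w)\prod_{i\leq r}\widehat\phi_{\sigma_i}(w_i-x_i)\prod_{j\in J}e^{-w_j}\,\cZ(w_I,-\overline{w_J})\,dw\\
+O\big(\vartheta\sqrt{\cS\cS'}\,e^{\sqrt{|\tau|}}+q^{-A}\big).
\end{multline}
On a product of circles about $i\tau$ with distinct fixed radii between $2$ and $3$ we have $|\Delta(x)|\gg1$. Cauchy's formula then recovers $\mathcal G(x)$ from~\eqref{key} whenever all $|x_i-i\tau|\leq1$.

We use this first with $b=a$ and $Y'=Y$, taking $a$ of the $x_i$ equal to $1+i\tau$ and the others equal to $-1+i\tau$. By~\eqref{fe} and the hypothesis,
\[
\E_q|\Lambda(1+i\tau)^aY|^2\ll(\cN+\vartheta\cS)e^{\sqrt{|\tau|}}.
\]
For $|\tau|>\cL^3$ the same inequality follows from the polynomial bounds. Choosing $\vartheta$ small gives $\cS\ll\cN$, and likewise $\cS'\ll\cN$. Now take $\tau=0$ and $x=0$, and let $\vartheta$ tend to zero. This proves the formula, and defines $K_{a,b}$.

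For matrices, replace $\Delta(w)$ by $\Delta_M(w)=\prod_{i<j}M(e^{-w_j/M}-e^{-w_i/M})$. Both~\eqref{fe} and the reproducing formula are then exact. By the Jacobi--Trudi identity, the analogue of the integral in Lemma~\ref{orth} is a combination of Schur functions with at most $3M/5+O(1)$ rows. After multiplication by a polynomial of degree at most $M/5$ there are still at most $M$ rows. For such $f$, Schur orthogonality gives $\E_M[f\overline{f'}]=\E_0[f\overline{f'}]$ for every $f'$. So~\eqref{key} holds with no error term. Since $\Delta_M\to\Delta$ with a polynomial majorant, we obtain the same kernel in the limit.
\end{proof}

\section{A Random Matrix Calculation}\label{sec:rmt}

From now on let
\[
k=\lfloor n/200\rfloor,\qquad R=k^{1/8},\qquad\delta=k^{-1/2}=R^{-4},
\]
and assume that $k$ is large. For a function $\theta$ on $[0,\infty)$ define, in the two settings respectively,
\[
\ell[\theta]=\sum_{p\neq2}\sum_{j\geq1}\theta(ju_p)\frac{\tr x_p^j}{jp^{j/2}},\qquad
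\ell[\theta]=-\sum_{j\geq1}\theta(j/M)\frac{\tr U^j}j.
\]
Thus $\Lambda(w)=\exp\ell[e^{-wu}]$. Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $D(s)=\ell[\chi(u/\delta)e^{-su}]$.

Let $\E_{M,k}$ be the probability measure on $U(M)$ with density proportional to $|\Lambda(0)|^{2k}$. Its eigenvalues form a determinantal process, whose kernel is the projection onto polynomials of degree less than $M$ in $L^2(|1-e^{it}|^{2k}dt/2\pi)$. Hence its intensity $\varrho(t)$ is the maximum of $|f(e^{it})|^2/\|f\|_2^2$ over polynomials $f$ of degree less than $M+k$ that vanish to order $k$ at $1$. We have $\|f\|_\infty^2\leq(M+k)\|f\|_2^2$, so Taylor's formula and Bernstein's inequality give
\begin{equation}\label{intensity}
\varrho(t)\leq(M+k)\min\bigg(1,\Big(\frac{e(M+k)|t|}k\Big)^{2k}\bigg)\qquad(|t|\leq\pi).
\end{equation}
Since $\varrho$ has mean $M$, it follows that $|\E_{M,k}\tr U^j|\leq k$ for $j\geq1$. The entire functions
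\[
m_M(s)=\E_{M,k}[D(s)-D(0)]
\]
are therefore locally bounded, and $m_M(s)\ll k\log(2+|s|)$ for $\Re s\geq0$. We let $M\to\infty$ along a sequence on which $m_M$ converges locally uniformly, and call the limit $m$.

For $\xi\in\C$ we now define a short substitute for $e^{\xi D(0)}$. Fix a cutoff $\eta$ supported in $[-1/50,1/50]$ with $\eta(0)=1$, and put
\begin{equation}\label{T}
T(\xi)=\int_{\Re s=0}\widehat\eta(s)\exp\big(\xi(D(s)-m(s))\big)\,ds.
\end{equation}
For matrices we use $m_M$ in place of $m$. Expand $\exp(\xi D(s))$ and move the contour to the right. This shows that $T(\xi)$ is an element of $\cR$ of length at most $q^{1/50}$, or a polynomial of degree at most $M/50$. It is entire in $\xi$, and $T(0)=1$.

\begin{lemma}\label{rmt}
Let $M$ be large in terms of $k$, and let $|\xi|\leq R$. In $L^{10}(\E_{M,k})$ we have, with absolute constants,
\[
\big\|e^{-D(0)}\Lambda(0)-1\big\|\ll\delta,\qquad\big\|e^{-\xi D(0)}T(\xi)-1\big\|\ll R\delta.
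\]
\end{lemma}

\begin{proof}
We have $e^{-D(0)}\Lambda(0)=e^H$, where $H$ is the sum over the eigenangles of
\[
g(t)=-\sum_{j\geq1}\Big(1-\chi\Big(\frac j{\delta M}\Big)\Big)\frac{e^{ijt}}j.
\]
If $\delta M|t|\leq1$, then $g(t)=\log(\delta M|t|)+O(1)$. Otherwise $g(t)\ll_A(\delta M|t|)^{-A}$, by partial summation. Splitting the range at $M|t|=k/10$ and using~\eqref{intensity}, we get
\[
\E_{M,k}|H|\leq\int|g|\varrho\,\frac{dt}{2\pi}\ll_A2^{-k}\delta^{-1}+k(\delta k)^{-A}.
\]
This is smaller than any fixed negative power of $k$. By Hadamard's inequality the mean of $\prod(1+h(t_i))$ is at most $\exp\int h\varrho\,dt/2\pi$ for $h\geq0$. As $\Re g$ is bounded above, we deduce that $\E_{M,k}e^{20\Re H}\ll1$. The first estimate now follows from the Cauchy--Schwarz inequality and the bound $|e^H-1|\leq\min(|H|,2)\max(1,e^{\Re H})$.

For the second we use a variance bound that holds for every weight on the circle. The use of resolvents for this purpose follows Breuer and Duits~\cite{BD}. Let $\Pi$ be the projection onto polynomials of degree less than $M$, for any weight. In the associated process, the linear statistic of a function $f$ has variance $\|(1-\Pi)f\Pi\|_{HS}^2$. If
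\[
f(t)=\frac1M\sum_{j\geq1}e^{-bj/M}e^{ijt},\qquad\Re b=1/\tau>0,
\]
then $f$ is a rational function of $e^{it}$ with one pole, so this operator has rank at most one. The standard deviation is then at most $\|f\|_\infty\leq\tau$.

Next suppose that $c$ is supported in $[0,2\tau]$ and that $c^{(l)}\ll B\tau^{-l}$ for $l\leq2$. Extend $c$ to $[-\tau,2\tau]$ with the same bounds. Then $c(u)=\int\widehat c(b)e^{-bu}db$ on $\Re b=1/\tau$, with $\int|\widehat c\,|\ll B$. So $M^{-1}\sum_jc(j/M)\tr U^j$ has standard deviation $O(B\tau)$. The same holds for $c(u)e^{-su}$ when $s$ is imaginary.

For imaginary $s$, the statistic $D(0)-D(s)$ corresponds to the function $c(u)=\chi(u/\delta)(e^{-su}-1)/u$. If $\delta|s|\leq1$, we take $\tau=\delta$ and $B=|s|$. Otherwise we split $c$ smoothly into one piece on $u\ll1/|s|$ and $O(\log(1+\delta|s|))$ dyadic pieces. On the latter we treat $e^{-su}/u$ and $1/u$ separately, so that each piece contributes $O(1)$. In both cases the standard deviation is
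\[
\ll\varsigma(s):=\log(1+\delta|s|).
\]

Tilting the process by the exponential of a real linear statistic only changes the weight. Our variance bound therefore controls the second derivative of the logarithm of the moment generating function everywhere. Hence the real and imaginary parts of $D^\circ(s)=D(s)-D(0)-m_M(s)$ are subgaussian with parameter $O(\varsigma(s))$. By~\eqref{T} and Minkowski's inequality,
\[
\big\|e^{-\xi D(0)}T(\xi)-1\big\|\leq\int|\widehat\eta(s)|\,\big\|e^{\xi D^\circ(s)}-1\big\|\,|ds|
\ll\int|\widehat\eta(s)|\,R\varsigma(s)e^{O(R^2\varsigma(s)^2)}\,|ds|.
\]
Finally, $\varsigma(s)\leq\delta|s|$ and $R^2\varsigma(s)^2\ll R^2(\delta|s|)^{1/2}=|s|^{1/2}$. Since $\eta$ is a cutoff, the integral is $O(R\delta)$.
\end{proof}

\section{The Proof of Theorem~\ref{main}}

\subsection{The Weight}
Let $\Gamma=\frac12\Z+i\R$, with linear measure $d\xi$, and let $\Gamma_R$ be its part in the square $|\Re\xi|,|\Im\xi|\leq R/2$. For $\xi\in\Gamma$ put
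\[
\Theta(\xi)=e^{-2i\Im(\xi\log z)}\,T(\xi)\overline{T(-\xi)}.
\]
This does not depend on the branch of the logarithm. For matrices we take $z=1$. One should think of $\Theta(\xi)$ as a character of $\C^\times$ evaluated at $e^{D(0)}/z$.

Let $1/V\leq\delta_0\leq\delta$. To undo the effect of $|\Lambda(0)|^{2k}$ on the primes up to $q^{\delta_0}$, we use the mollifier
\[
T_0=\int_{\Re s=0}\widehat\eta(s)\exp\big(-k\,\ell[\mathbf 1_{u\leq\delta_0}e^{-su}]\big)\,ds,
\]
which also has length at most $q^{1/50}$. Our weight is
\[
\Omega=\bigg|\Lambda(0)^k\,T_0\int_{\Gamma_R}\Theta(\xi)\,d\xi\bigg|^2.
\]
We shall show that each of the following quantities is close to $1$ under this weight:
\begin{equation}\label{list}
\begin{gathered}
1,\qquad X=\Lambda(0)T(-1),\qquad Q(\xi)=T(2\xi)T(-\xi)^2\quad(|\xi|=8),\\
\Theta(\xi)\quad(\xi\in\Gamma,\ |\xi|\leq1).
\end{gathered}
\end{equation}
Put
\[
\cN=\delta_0^{-k^2}\sqrt{\pi/V}\,\exp\big(-(\log|z|)^2/V\big)\asymp\delta_0^{-k^2}V^{-1/2}.
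\]

\begin{lemma}\label{weight}
Let $\mathcal O$ and $\mathcal O'$ be taken from~\eqref{list}. Uniformly in $\mathcal O$, $z$ and $\delta_0$ we have
\[
\E_q[\Omega|\mathcal O|^2]\ll\cN,\qquad\E_q[\Omega^2]\ll\delta_0^{-4k^2}V^{-1/2}.
\]
Moreover, there is a constant $\kappa>0$, depending only on $k$, such that if $\delta_0\to0$ as $q\to\infty$, then
\[
\E_q[\Omega\,\mathcal O\,\overline{\mathcal O'}]=\kappa\cN\big(1+O(1/R)+o(1)\big).
\]
The constant in $O(1/R)$ is absolute, and $z$ may vary with $q$.
\end{lemma}

\begin{proof}
The mean $\E_q[\Omega\mathcal O\overline{\mathcal O'}]$ has the form considered in Lemma~\ref{moments}, with $a,b\in\{k,k+1\}$. The corresponding $Y$ and $Y'$ are short, since each contains at most five of the factors $T$, $T_0$ and at most two of their conjugates. We compute $\cZ$.

Let $\xi,\xi'\in\Gamma_R$ be the variables in the two integrals in $\Omega$. Put $c=\xi_0$ if $\mathcal O=\Theta(\xi_0)$ and $c=0$ otherwise, and define $c'$ from $\mathcal O'$ in the same way. Set
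\[
\alpha=\xi+c-\xi'-c'\in\Gamma.
\]
Insert the integrals defining $T$ and $T_0$, and denote their variables collectively by $s$. The integrand is the product of the factors $\widehat\eta$, the factors involving $m$, which grow polynomially in $s$, the phase $e^{-2i\Im(\alpha\log z)}$, and
\[
\E_0\exp\big(\ell[\theta]+\overline{\ell[\theta']}\big).
\]
Here $\theta(u)$ and $\theta'(u)$ are $O(e^{-u})$. Put $H=2+|w|+|w'|+|s|$. For $u\leq\delta$ we have
\begin{equation}\label{theta}
(\theta(u),\theta'(u))=O(Hu)+\begin{cases}(\alpha,-\alpha)&\text{if }u\leq\delta_0,\\(k+\alpha,k-\alpha)&\text{if }u>\delta_0.\end{cases}
\end{equation}
The mean is an Euler product whose factor at $p$ is $1+\theta(u_p)\overline{\theta'(u_p)}/p+O(p^{-3/2})$. It therefore equals
\[
\mathcal A\exp\Big(\sum_{p\neq2}\theta(u_p)\overline{\theta'(u_p)}/p\Big),
\]
where $\mathcal A$ is a bounded, uniformly convergent product. By~\eqref{theta} and Mertens' theorem, this is
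\begin{equation}\label{upper}
\ll\delta_0^{-k^2}e^{-V|\alpha|^2}H^{O(1)}.
\end{equation}
The integral of $e^{-V|\alpha|^2}$ over $\xi$ and $\xi'$ is $O(V^{-1/2})$. This verifies the hypothesis of Lemma~\ref{moments} and gives the first bound. The second is proved in the same way, with $a=b=2k$ and four variables in $\Gamma_R$.

Now let $\delta_0\to0$. Fix $w,w',s$ and $\xi$, and suppose that $\alpha=O(V^{-1/2})$. Let $\theta_1,\theta_1'$ be the functions obtained from $\theta,\theta'$ by setting $\alpha=0$ and deleting the terms that come from $T_0$. Then $\theta_1(0)=\theta_1'(0)=k$. Each factor of $\mathcal A$ tends to $1$, so $\mathcal A\to1$. Also $\alpha\log\delta_0\to0$, because $\delta_0\geq1/V$. Mertens' theorem now gives
\begin{gather*}
\sum_{p\neq2}\frac{\theta(u_p)\overline{\theta'(u_p)}}p=-V|\alpha|^2+k^2\log\frac1{\delta_0}+\mathcal I+o(1),\\
\mathcal I=\int_0^\infty\big(\theta_1(u)\overline{\theta_1'(u)}-k^2\mathbf 1_{u\leq1}\big)\frac{du}u.
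\end{gather*}
Let $\cZ_\xi(w,w')$ be the integral of $e^{\mathcal I}$ over $s$ against the factors involving $\widehat\eta$ and $m$. By~\eqref{upper}, the terms with $\Re\alpha\neq0$ are negligible. In the others we substitute $\alpha=it/\sqrt V$ and use dominated convergence. The Gaussian integral in $t$ produces the factor $\sqrt{\pi/V}\exp(-(\log|z|)^2/V)$, and so
\[
\frac{\cZ(w,w')}{\cN}\longrightarrow\int_{\Gamma'}\cZ_\xi(w,w')\,d\xi,\qquad\Gamma'=\Gamma_R\cap(\Gamma_R+c'-c).
\]
By Lemma~\ref{moments} it follows that
\begin{equation}\label{limit}
\frac{\E_q[\Omega\mathcal O\overline{\mathcal O'}]}{\cN}\longrightarrow\int_{\Gamma'}\Big(\iint K_{a,b}\,\cZ_\xi\Big)\,d\xi.
\end{equation}

We evaluate the inner integral by means of matrices. For $\xi\in\Gamma'$ and $\xi'=\xi+c-c'$, consider
\[
J_M=\E_M\big[|\Lambda(0)|^{2k}\,\mathcal O\Theta(\xi)\,\overline{\mathcal O'\Theta(\xi')}\big].
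\]
The associated Gaussian mean is
\[
\exp\Big(\sum_{j\geq1}\theta_1(j/M)\overline{\theta_1'(j/M)}/j\Big)=(e^\gamma M)^{k^2}e^{\mathcal I+o(1)},
\]
where $\gamma$ is Euler's constant, and it is $\ll M^{k^2}H^{O(1)}$ uniformly. Since $m_M\to m$, Lemma~\ref{moments} shows that
\[
(e^\gamma M)^{-k^2}J_M\longrightarrow\iint K_{a,b}\,\cZ_\xi.
\]
On the other hand, $\mathcal O\Theta(\xi)\overline{\mathcal O'\Theta(\xi')}$ is a product of at most ten of the functions $e^{-D(0)}\Lambda(0)$ and $e^{-\xi_0D(0)}T(\xi_0)$, with $|\xi_0|\leq R$, and their conjugates. The exponentials of $D(0)$ and $\overline{D(0)}$ cancel because $\alpha=0$. By Lemma~\ref{rmt} and H\"older's inequality,
\[
J_M=(1+O(R\delta))\,\E_M|\Lambda(0)|^{2k}.
\]
By Keating and Snaith~\cite{KS}, $(e^\gamma M)^{-k^2}\E_M|\Lambda(0)|^{2k}$ tends to a positive constant $\kappa_0$. So the inner integral in~\eqref{limit} is $\kappa_0(1+O(R\delta))$. As $\meas\Gamma'=(1+O(1/R))\meas\Gamma_R$ and $R\delta\leq1/R$, the lemma follows with $\kappa=\kappa_0\meas\Gamma_R$.
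\end{proof}

\subsection{Completion of the Proof}
Define a nonnegative function on the family by
\[
\mathcal E=|X-1|^2+\int_0^1|Q(8e^{2\pi it})-1|^2\,dt+\int_0^1|\Theta(it)-1|^2\,dt+|\Theta(1/2)-1|^2.
\]
Expand the squares and apply Lemma~\ref{weight}, with dominated convergence in $t$. We find an absolute constant $C_1$ such that, whenever $\delta_0\to0$ as $q\to\infty$, eventually
\begin{equation}\label{two}
\E_q[\Omega]\geq\tfrac12\kappa\cN,\qquad\E_q[\Omega\mathcal E]\leq C_1R^{-1}\E_q[\Omega].
\end{equation}
It follows that there is a \emph{fixed} $\delta_0>0$ for which~\eqref{two} holds for all large $q$ and all admissible $z$. For otherwise we could take $\delta_0=1/j$ and choose, for each large $j$, a counterexample with $V\geq j$.

Fix this $\delta_0$. By~\eqref{two}, the set where $\mathcal E\leq2C_1/R$ carries at least half of the mass of $\Omega$. The Cauchy--Schwarz inequality and Lemma~\ref{weight} give
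\begin{equation}\label{prob}
\mathbb P_q(\mathcal E\leq2C_1/R)\geq\frac{\E_q[\Omega]^2}{4\,\E_q[\Omega^2]}\gg V^{-1/2}.
\end{equation}

It remains to evaluate $L(1/2,\pi)$ for $\pi$ in this set. Put $\epsilon=R^{-1/2}\asymp n^{-1/16}$. The constants below are absolute. By Cauchy's formula, $Q(\xi)=1+O(\epsilon)$ for $|\xi|\leq4$. Hence $T$ has no zero in $|\xi|\leq8$, and we may write $\log T(\xi)=\sum_{j\geq1}c_j\xi^j$ there. Then
\[
\log Q(\xi)=\sum_{j\geq2}\big(2^j+2(-1)^j\big)c_j\xi^j,
\]
so $c_j\ll\epsilon4^{-j}$ for $j\geq2$. Thus $T(\xi)=e^{c_1\xi}(1+O(\epsilon))$ for $|\xi|\leq1$. With $d=c_1-\log z$, this gives
\[
\Theta(it)=e^{2it\Re d}+O(\epsilon)\quad(0\leq t\leq1),\qquad\Theta(1/2)=e^{i\Im d}+O(\epsilon).
\]
Since $\int_0^1|e^{2itx}-1|^2dt\gg\min(1,x^2)$, the last two terms of $\mathcal E$ show that $\Re d=O(\epsilon)$ and $e^{i\Im d}=1+O(\epsilon)$. That is, $e^{c_1}=z(1+O(\epsilon))$. Finally $X=1+O(\epsilon)$, and therefore
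\[
L(1/2,\pi)=\frac X{T(-1)}=e^{c_1}(1+O(\epsilon))=z\big(1+O(n^{-1/16})\big).
\]
Together with~\eqref{prob}, this proves Theorem~\ref{main}, and hence Theorem~\ref{dense}. \qed

\end{document}
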